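# All-optical determination of any number of emitters over an unknown background using polarization-resolved photon correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

Photon correlations are the usual way to count color centers in a diffraction-limited spot, but unequal brightness and background light make the count ambiguous. Here we show how to remove this ambiguity for any number of independent emitters and a Poissonian background of unknown strength and polarization. If $n$ emitters have polarization signatures spanning $r$ dimensions, correlations up to order $n-r+3$ determine their number, every brightness and signature, and the background. No upper limit on $n$ is assumed, and the order cannot be lowered in general. For typical clusters of linear dipoles, an order growing as $n^{1/2}$ or $n^{1/3}$ is enough. We also prove that the smallest sufficient order $M$ sets the number of laser pulses, which scales as $\eta^{-M}$ with detection efficiency $\eta$. For nitrogen-vacancy centers in (100) diamond, a four-channel analyzer determines up to four differently oriented centers at third order, where a measurement without polarization resolution needs up to sixth order. The work is theoretical.

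## Introduction

Sensors, photon sources and spin registers built from color centers depend on knowing what each optical spot contains. For the nitrogen-vacancy (NV) center in diamond, this means the number of centers, their axes and their brightnesses, together with the local background.

The standard probe is the Hanbury Brown and Twiss (HBT) measurement. For emitters of brightness $x_k$ and a Poissonian background $\beta$, it gives

$$1-g^{(2)}(0)=\frac{\sum_k x_k^2}{\left(\beta+\sum_k x_k\right)^2}. \tag{1}$$

A second emitter and a background can produce the same value, so the threshold $g^{(2)}(0)<0.5$ does not establish that an emitter is single [1,2].

Peng *et al.* [3] addressed this by fitting the intensity and $g^{(2)}(0)$ behind a rotating polarizer, and so distinguished one NV center from two. Their model contains at most two emitters and an unpolarized background. It also leaves the four NV axes degenerate in pairs.

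If the background may be polarized, pair correlations cannot do the job. Two parallel centers of brightness $3x$ and $4x$ give $g^{(2)}(0)=24/49$ at every polarizer angle. So does one center of brightness $5x$ with a background $2x$ polarized like it, and the two intensity curves also coincide.

Higher-order correlations have been used to test the model of one emitter plus Poissonian light [4], to build background-insensitive nonclassicality tests [5], and to fit mixtures of a few optical modes [6]. Number-resolving detectors can count equally bright emitters [7]. Tripathy and Bogdanov [8] count up to three unequal emitters with neural networks, given a background of known mean.

The closest recent work is by Zhang [9], who showed that polarization reduces the pulses needed to count two to five dipoles by factors of about two to five. That study excludes background, restricts brightness ratios to at most two, and considers at most six emitters. To our knowledge, it has not been established which correlations determine a cluster when all these restrictions are dropped.

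Here we answer that question with a sharp bound. We first state the general results and the measurement time they require, and then apply them to NV centers. The proofs are in the Supplemental Material.

## Theory

The spot is excited by short pulses, and an analyzer sorts the light into $d$ channels. In each pulse, emitter $k$ produces at most one detected photon, which appears in channel $j$ with probability $p_{kj}$. We write $p_k=x_kv_k$, where $x_k=\sum_jp_{kj}\in(0,1)$ is the *brightness* and $v_k$ is the *signature*.

The emitters are independent and their photons do not interfere. The background consists of independent Poisson counts with an arbitrary vector of means $b$. Different pulses are independent.

The counts $X_j$ in one pulse then have the generating function

$$F(s)=\Big\langle\prod_j(1+s_j)^{X_j}\Big\rangle=e^{b\cdot s}\prod_k(1+p_k\cdot s). \tag{2}$$

The tensor $G_m$ of $m$th derivatives at $s=0$ contains the $m$-photon correlations within and between channels. Taking the logarithm gives the factorial cumulants,

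$$\ln F=G_1\cdot s+\sum_{m\ge2}\frac{(-1)^{m-1}}{m}\,C_m\cdot s^{\otimes m},\qquad C_m=\sum_kp_k^{\otimes m}. \tag{3}$$

Knowing $G_1,\dots,G_M$ is therefore equivalent to knowing $G_1=b+\sum_kp_k$ and $C_2,\dots,C_M$. For example, $C_2=G_1\otimes G_1-G_2$. The background appears only in $G_1$.

A *configuration* is an unordered family $\{p_k\}$ together with $b$. We call it **determined at order $M$** if no other configuration has the same $G_1,\dots,G_M$. The alternatives may have any signatures, any background and any number of emitters, including infinitely many of finite total brightness.

**Result 1 (order required).**

*(a) A configuration of $n\ge1$ emitters whose signatures span $r$ dimensions is determined at order*

$$M=n-r+3. \tag{4}$$

*If the emitters divide into groups whose spans form a direct sum, with $n_i$ emitters spanning $r_i$ dimensions in group $i$, then $M=3+\max_i(n_i-r_i)$ suffices.*

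*(b) Suppose $k$ of the emitters share a signature and have distinct brightnesses, and $b$ is positive in every channel. Then some configuration with $n+1$ emitters has the same correlations through order $k+1$.*

Taking $k=n-r+1$ in (b) shows that Eq. (4) is optimal for every $n$ and $r$. Without polarization resolution, $r=1$ and the order is $n+2$. Each further independent signature lowers it by one.

The proof builds on the classical sign-change method for power sums [10,11]. Uniqueness criteria involving the dimension of the span are also known for a single tensor with a bounded number of competing terms [12]. Result 1 uses the successive orders together and needs no such bound.

For one channel, the configuration can be recovered explicitly. Form the polynomials

$$A_m(\beta)=\sum_{j=0}^m\binom mj G_j\,(-\beta)^{m-j},\qquad G_0=1. \tag{5}$$

Then $n+2$ is the first $m$ for which $A_m$ has a real multiple root, and that root is the background $b$. The brightnesses are the roots of

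$$\sum_{j=0}^n\frac{(-1)^jA_j(b)}{j!}\,x^{n-j}. \tag{6}$$

For $n=1$ the condition reads $(g^{(3)}-3g^{(2)}+2)^2=4(1-g^{(2)})^3$, the relation obeyed by the model of Ref. [4].

Equation (4) is a worst case, and emitters with random orientations need much less. Consider linear dipoles in $\kappa=2$ or $3$ dimensions, with $p_k=\Lambda(w_kw_k^{T})$. Here $w_k\in\mathbb R^\kappa$ is a scaled dipole vector, and $\Lambda$ is the linear response of the analyzer. We assume $\Lambda$ is one-to-one on symmetric matrices, as it is for in-plane dipoles in the four-channel polarimeter of Ref. [9]. Define

$$h_t=\sum_{j=1}^t\binom{2j+\kappa-1}{\kappa-1}.$$

**Result 2 (typical dipole clusters).** *If $t\ge2$ and $n\le h_t-\kappa-1$, almost every cluster of $n$ dipoles is determined at order $2t$, with any background. If $b$ is positive in every channel and $h_M-h_1<\kappa n$, almost no cluster is determined at order $M$.*

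The required order thus grows as $n^{1/\kappa}$. Fourth order determines up to 5 in-plane dipoles or 17 dipoles in three dimensions. Sixth order determines up to 12 or 45.

With finite data, an arbitrarily faint emitter cannot be told from background, as Ref. [9] also notes. We therefore use a tolerance. Two emitter families are *within $\delta$* if, after padding with zero vectors, they can be matched so that $\|p-q\|_1<\delta$ for every pair. When $\delta$ is below half the smallest true brightness, any family within $\delta$ of the truth has exactly $n$ emitters brighter than $\delta$.

Let $\mathcal K$ be the set of configurations with total mean count at most one. An overall detection efficiency $\eta\le1$ multiplies all $p_k$ and $b$.

**Result 3 (pulses required).** *Let a configuration in $\mathcal K$ be determined at order $M$, and fix $\delta>0$. There is a constant $K$, independent of $\eta$, such that a single test using $K\eta^{-M}$ pulses separates it from every member of $\mathcal K$ not within $\delta$, with error probability at most $0.1$.*

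*Conversely, if another configuration in $\mathcal K$ has the same correlations through order $M-1$, any test separating the two with error probabilities at most $0.1$ needs*

$$N\ge0.8\,M!\,e^{-2\eta}(2\eta)^{-M} \tag{7}$$

*pulses, even with ideal number-resolving detectors.*

For small $\delta$, the smallest sufficient order is therefore exactly the exponent of the acquisition time. Under the restrictions of Ref. [9], pair statistics suffice and polarization improves a constant factor. Without them, polarization changes the exponent.

Finally, a lower bound on the count survives when the background is not Poissonian.

**Result 4 (classical noise).** *Let the brightnesses $x_k$ and the background $b$ fluctuate with any joint distribution of finite variance, while each signature stays fixed. Then $n$ is at least the number of positive eigenvalues of $G_1\otimes G_1-G_2$.*

This covers thermal background, laser noise and correlated blinking. It extends covariance tests of nonclassicality [13] to a count of emitters.

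## Results for NV centers

Take a (100) surface with the optical axis along $z$, and with $x$ and $y$ along the two in-plane $\langle110\rangle$ directions. The NV axes are

$$\big(\pm\sqrt{2/3},\,0,\,\sqrt{1/3}\big)\quad\text{and}\quad\big(0,\,\pm\sqrt{2/3},\,\sqrt{1/3}\big).$$

Backlund *et al.* [14] showed that pupil-plane optics can separate the contributions of these axes. We use that idea in a simple form. A polarizing beam splitter separates $x$ from $y$ polarization. In a pupil plane, the $x$ beam is then divided into halves by the sign of $x$, and the $y$ beam by the sign of $y$.

Up to normalization, the four signatures are the rows of

$$\begin{pmatrix}U+W&U-W&V&V\\U-W&U+W&V&V\\V&V&U+W&U-W\\V&V&U-W&U+W\end{pmatrix},\qquad V>U>0,\quad W>0. \tag{8}$$

The eigenvalues are $2(U+V)$, $2(U-V)$, $2W$ and $2W$, so the signatures are linearly independent. By Result 1, **any NV cluster with at most $k$ centers on each axis is determined at order $k+2$**, whatever the polarization of the background.

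For reconstruction, choose vectors $s_i$ with $s_i\cdot v_j=\delta_{ij}$, where $v_j$ is now the signature of axis $j$. Replacing $G_m$ by $G_m\cdot s_i^{\otimes m}$ in Eqs. (5) and (6) gives the number and brightnesses of the centers on axis $i$.

One order can be saved under the assumptions of Ref. [3]. Suppose all emitters are NV centers with calibrated signatures, and the background is unpolarized and axially symmetric, so that $b=\beta\sum_iv_i/4$. Let $S_m^{(i)}$ be the sum of $x_k^m$ over axis $i$. Then

$$G_1\cdot s_i=S_1^{(i)}+\beta/4,\qquad C_m\cdot s_i^{\otimes m}=S_m^{(i)}\quad(m\ge2). \tag{9}$$

An empty axis is recognized by $S_2^{(i)}=0$, and it reveals $\beta$ and hence every $S_1^{(i)}$. There is always an empty axis when $n\le3$.

Newton's identities now convert $S_1^{(i)},\dots,S_{k+1}^{(i)}$ into elementary symmetric functions. The $(k+1)$th of these vanishes exactly when the axis holds at most $k$ centers, and the lower ones then give the brightnesses. In particular, an occupied axis holds a single center if and only if $(S_1^{(i)})^2=S_2^{(i)}$.

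If at most two centers are assumed, as in Ref. [3], the brightnesses on each axis are $\tfrac12\big(S_1\pm\sqrt{2S_2-S_1^2}\big)$. Pair correlations then identify all ten two-center orientation combinations in closed form.

**Table 1.** Correlation order that determines an NV cluster, with no assumed limit on the number of emitters. The first two numerical columns cannot be lowered when the brightnesses are distinct and every channel has background. The last column gives sufficient orders.

| Cluster | One channel, unknown background | Four channels, unknown background | Four channels, unpolarized background |
|---|---|---|---|
| One center | 3 | 3 | 2 |
| Two, different axes | 4 | 3 | 2 |
| Two, same axis | 4 | 4 | 3 |
| Three, different axes | 5 | 3 | 2 |
| Four, different axes | 6 | 3 | 3 |
| Eight, two per axis | 10 | 4 | 4 |

For four differently oriented centers of unequal brightness, Result 3 shows that the analyzer reduces the pulse requirement from order $\eta^{-6}$ to order $\eta^{-3}$.

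## Conclusion

Polarization-resolved correlations determine any finite cluster of independent emitters together with an unknown Poissonian background. We have found the optimal order in terms of $n$ and $r$, its growth rate for typical dipoles, and the resulting scaling of the measurement time. For NV centers, the method also removes the orientation degeneracy of a single polarizer.

The results assume ideal antibunching and no coupling between emitters, and they have not been tested experimentally. The constant in Result 3 is not computed here, and it becomes large for faint emitters or nearly degenerate clusters. The second- and third-order entries of Table 1 are the natural first targets.

# Supplemental Material

Throughout, $P=\{p_k\}$ is the true family and $Q=\{q_l\}$ is an alternative with $\sum_l\|q_l\|_1<\infty$. We use two facts about families that share $C_2,\dots,C_M$.

- Any polynomial whose terms have degrees between $2$ and $M$ has the same sum over $P$ and over $Q$.
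- $P$ and $Q$ have the same span, namely the range of $C_2$.

Once $Q=P$ is proved, the background follows from $G_1$.

## I. Derivation of a uniqueness lemma for power sums

**Lemma.** *Let $x_1,\dots,x_n$ be nonzero real numbers, and let $(y_l)$ be an absolutely summable family of nonzero real numbers. Suppose $\sum x_k^m=\sum y_l^m$ for $m=a,\dots,a+n$, where $a\ge2$. If $a$ is even, or if all the numbers are positive, the two families coincide.*

*Proof.* Define

$$\Delta(t)=\begin{cases}\#\{y_l>t\}-\#\{x_k>t\},&t>0,\\ \#\{y_l<t\}-\#\{x_k<t\},&t<0.\end{cases}$$

Then

$$\sum_l y_l^m-\sum_k x_k^m=m\int\operatorname{sgn}(t)\,t^{m-1}\Delta(t)\,dt. \tag{S1}$$

Let $n_+$ of the $x_k$ be positive. On $t>0$, the function $\Delta$ is integer valued and eventually zero. It rises only at the $x_k$, by at most $n_+$ in total.

Moving outward from zero, mark the point $t_1\ge0$ where $\Delta$ first becomes negative. Then mark the next point $t_2$ where it becomes positive, and continue alternately. A negative stretch followed by a positive one uses two marks and requires a rise of at least two. A final negative stretch uses one mark and requires a rise of at least one. Hence there are at most $n_+$ marks.

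In the same way, there are at most $n-n_+$ marks $t_j'\le0$ on the negative half-line. The polynomial

$$R(t)=\prod_i(t_i-t)\prod_j(t-t_j')$$

has degree at most $n$ and satisfies $R\Delta\ge0$ almost everywhere.

By Eq. (S1), $\int\operatorname{sgn}(t)\,t^{a-1}R\Delta\,dt=0$. Under either hypothesis, the integrand equals $|t|^{a-1}R\Delta\ge0$. So $\Delta=0$ almost everywhere, and the families coincide. ∎

## II. Derivation of the required correlation order

**Step 1: the number of emitters.** We show that agreement of $C_2,\dots,C_{n-r+3}$ forces $Q$ to have $n$ members. In this step the nonzero vectors may have entries of either sign. We use induction on $r$. The case $r=1$ is the Lemma with $a=2$.

Let $r\ge2$. The vectors of $P$ lie on $\ell\ge2$ distinct lines through the origin, with $n_L\ge1$ of them on line $L$. Project both families along $L$ and discard zero vectors. The image of $P$ has $n-n_L$ members and rank $r-1$, and

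$$(n-n_L)-(r-1)+3\le n-r+3.$$

By induction, exactly $n-n_L$ members of $Q$ lie off $L$. Applying this to two different lines shows that $Q$ is finite.

Let $Q$ have $n'$ members, of which $n'_L$ lie on $L$. Then $n'_L-n_L=n'-n$ for each of the $\ell$ lines. Summing over the lines gives

$$\ell\,(n'-n)=\sum_Ln'_L-n\le n'-n.$$

Since $\ell\ge2$, this implies $n'\le n$.

Now $Q$ is a finite family of rank $r$ with $n'-r+3\le n-r+3$. The same argument with $P$ and $Q$ exchanged gives $n\le n'$. Hence $n'=n$ and $n'_L=n_L$. In particular, every member of $Q$ lies on one of the lines of $P$.

**Step 2: the brightnesses.** Physical vectors have nonnegative entries, so those on $L$ are positive multiples of one signature $v_L$. Extend $v_L$ to a basis of the span using the signatures of $r-1$ other lines.

Choose a linear form that equals one at $v_L$ and vanishes on those $r-1$ lines. For each of the remaining $\ell-r$ lines, choose a form that equals one at $v_L$ and vanishes on that line. Multiply all these forms, repeating the first as needed. For every $m\ge\ell-r+1$, this gives a homogeneous polynomial of degree $m$ that equals one at $v_L$ and vanishes on all the other lines.

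Summing this polynomial over $P$ and $Q$ shows that the brightnesses on $L$ have equal power sums for

$$a\le m\le n-r+3,\qquad a=\ell-r+2\ge2.$$

Because $n_L\le n-\ell+1$, this range includes $a,\dots,a+n_L$. The Lemma for positive numbers gives $Q=P$, which proves Eq. (4).

**Step 3: groups.** If $n_i=r_i$ for every group, then $n=r$ and Eq. (4) applies. Otherwise $M\ge4$.

Let $\pi_i$ be the projections associated with the direct sum. For $i\ne j$, the quartic $\|\pi_ip\|_2^2\,\|\pi_jp\|_2^2$ vanishes on $P$, so its sum over $Q$ is zero. It is nonnegative, so every member of $Q$ lies in a single summand. Applying Eq. (4) within each summand completes the proof of Result 1(a).

**Step 4: optimality.** Let $x_1,\dots,x_k$ be the distinct brightnesses that share the signature $v$. The map from these to their power sums of orders $2,\dots,k+1$ has Jacobian $(m\,x_i^{m-1})$. This is a Vandermonde matrix with rescaled rows and columns, and it is nonsingular.

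For small $\epsilon>0$, the inverse function theorem therefore gives nearby $y_i$ with

$$\epsilon^m+\sum_iy_i^m=\sum_ix_i^m,\qquad m=2,\dots,k+1.$$

Replace the $k$ emitters by $y_1v,\dots,y_kv,\epsilon v$. Replace $b$ by $b+(\sum x_i-\sum y_i-\epsilon)v$, which remains positive for small $\epsilon$. Then $G_1$ and $C_2,\dots,C_{k+1}$ are unchanged, proving Result 1(b). ∎

## III. Derivation of the reconstruction formula

This argument adapts a classical property of real-rooted functions [15]. Put

$$H(s)=e^{-\beta s}F(s)=e^{\gamma s}\prod_{k=1}^n(1+x_ks),\qquad\gamma=b-\beta.$$

Then $A_m(\beta)=H^{(m)}(0)$ and $A_m'=-mA_{m-1}$. A real $\beta$ is thus a multiple root of $A_m$ exactly when $H^{(m-1)}(0)=H^{(m)}(0)=0$. This holds at $\beta=b$ whenever $n\le m-2$.

Conversely, suppose it holds, and let $j\le m-2$ be the largest index with $H^{(j)}(0)\ne0$. The next two derivatives vanish at zero.

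If a real polynomial $R$ has only real roots, Rolle's theorem applied to $e^{\gamma s}R$ gives $\gamma R+R'$ at least $\deg R-1$ real roots. Any remaining root must also be real. Repeating this argument shows that

$$H^{(j)}(s)=c\,e^{\gamma s}\prod_i(1+z_is)$$

with $c\ne0$ and real $z_i$.

The first two derivatives of $\ln(H^{(j)}/c)$ vanish at zero, so $\gamma+\sum z_i=0$ and $\sum z_i^2=0$. Hence $\gamma=0$ and $H^{(j)}$ is constant. It follows that $\beta=b$ and $n=j\le m-2$.

Finally, $A_j(b)/j!$ is the $j$th elementary symmetric function of the $x_k$, which gives Eq. (6). The sign of $b$ was not used, so the formula also applies to the projections $s_i$ in the main text. ∎

## IV. Analysis of typical dipole clusters

We use the trisecant lemma [16]. *If $Y$ is an irreducible complex projective variety contained in no hyperplane, and $n\le\operatorname{codim}Y$, then $n$ general points of $Y$ are linearly independent, and their span meets $Y$ only in those points.* Locating points through polynomials that vanish on them is the idea behind multivariate Prony methods [17].

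Suppose $Q$ agrees with $P$ through order $2t\ge4$. The spans agree, so each $q\in Q$ is the image under $\Lambda$ of a unique symmetric matrix. The sum of the squared $2\times2$ minors of that matrix is a nonnegative quartic that vanishes on $P$. It therefore vanishes on $Q$, giving $q=\pm\Lambda(ww^T)$. Nonnegativity of $q$ selects the plus sign.

Let $\Phi(w)\in\mathbb C^{h_t}$ list all monomials in $w$ of degrees $2,4,\dots,2t$. Suppose $\Phi(w')=\lambda\Phi(w)$ with $w,w'\ne0$. The quadratic entries give $w'=\pm\sqrt\lambda\,w$, and the quartic entries then give $\lambda=1$.

The closure $Y$ of the image of $\Phi$ in $\mathbb P^{h_t-1}$ is thus irreducible of dimension $\kappa$. It lies in no hyperplane, because distinct monomials are linearly independent. Its codimension is $h_t-1-\kappa\ge n$, so the trisecant lemma applies to all $(w_1,\dots,w_n)$ outside a proper algebraic set. The real points of that set have measure zero.

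Let $f$ be any real linear form that vanishes on all $\Phi(w_k)$. Then $f(\Phi(w))^2$ is a nonnegative polynomial in $ww^T$ whose terms have degrees between $2$ and $2t$. Its sum over $Q$ is zero.

Every dipole $w$ of $Q$ therefore has $\Phi(w)$ in the span of the $\Phi(w_k)$, so $w=\pm w_k$ for some $k$. Now choose $f$ with $f(\Phi(w_j))=\delta_{jk}$. The sum of $f(\Phi(w))^2$ counts the occurrences of $p_k$, so $p_k$ occurs exactly once in $Q$. Hence $Q=P$.

For the converse, $C_2,\dots,C_M$ are fixed by $h_M-h_1$ polynomial functions of the $\kappa n$ dipole coordinates. Their Jacobian has locally constant rank outside a set of measure zero. If $h_M-h_1<\kappa n$, the constant rank theorem gives a curve of different clusters with the same values. A positive background absorbs the small change in $\sum p_k$. This proves Result 2. ∎

## V. Derivation of the number of pulses

In this section $G_m$ denotes the correlations at $\eta=1$, so the observed ones are $\eta^mG_m$. Since $1+xs$ is bounded coefficient by coefficient by $e^{xs}$, the entries of $G_m$ sum to at most one on $\mathcal K$.

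**Stability.** We claim there is an $\epsilon>0$ with the following property. Any member of $\mathcal K$ whose $G_1,\dots,G_M$ differ entrywise from the true ones by at most $2\epsilon$ is within $\delta$ of $P$.

If not, take a sequence of counterexamples whose correlations converge to the true ones. Order each family by decreasing brightness and pad it with zeros, so that $\|q_l\|_1\le1/l$. A diagonal subsequence converges for each $l$, and hence uniformly in $l$.

Because $\sum l^{-2}$ is finite, dominated convergence shows that the limit family has the true $C_2,\dots,C_M$. By Fatou's lemma, $G_1-\sum q_l$ is a nonnegative background. The limit therefore equals $P$, which contradicts the choice of sequence.

**Upper bound.** Each entry of $\eta^mG_m$ is the mean of a product of falling factorials of the counts. This product is at most $(X)_m=X(X-1)\cdots(X-m+1)$, where $X=\sum_jX_j$. The standard product formula for falling factorials gives

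$$\langle(X)_m^2\rangle=\sum_{j=0}^m\binom mj^2j!\,\langle(X)_{2m-j}\rangle\le c_m\eta^m,\qquad c_m=\sum_{j=0}^m\binom mj^2j!. \tag{S2}$$

The sample estimate of each entry of $G_m$ from $N$ pulses thus has variance at most $c_m/(N\eta^m)$. By Chebyshev's inequality and a union bound, all entries through order $M$ are accurate to $\epsilon$ with probability at least $0.9$ once

$$N\ge10\,\epsilon^{-2}\eta^{-M}\sum_{m=1}^Mc_md^m.$$

This holds throughout $\mathcal K$. The test accepts when the estimates lie within $\epsilon$ of the correlations of the given configuration. Stability gives the stated error probability. It also shows that, with the same probability, every member of $\mathcal K$ fitting the data to accuracy $\epsilon$ is within $\delta$ of the truth.

**Lower bound.** The probabilities of the counts in one pulse are the coefficients in $z$ of

$$\sum_{m\ge0}\frac{\eta^m}{m!}\,G_m\cdot(z-\mathbf 1)^{\otimes m}.$$

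The absolute values of the coefficients in the $m$th term sum to at most $(2\eta)^m/m!$. If two configurations agree through order $M-1$, their total variation distance per pulse is therefore at most

$$\sum_{m\ge M}\frac{(2\eta)^m}{m!}\le\frac{e^{2\eta}(2\eta)^M}{M!}. \tag{S3}$$

For $N$ pulses the distance is at most $N$ times this. Two error probabilities of at most $0.1$ require a distance of at least $0.8$, which gives Eq. (7). ∎

## VI. The effect of classical noise

Let $\mu=b+\sum_kx_kv_k$ be the fluctuating vector of mean counts, and let an overbar denote the classical average. Conditional on the fluctuations, the pair correlation is $\mu\mu^T-\sum_kx_k^2v_kv_k^T$. Averaging gives

$$G_1\otimes G_1-G_2=\sum_{k=1}^n\overline{x_k^2}\,v_kv_k^T-\operatorname{Cov}(\mu). \tag{S4}$$

This quadratic form is nonpositive on the subspace orthogonal to all the $v_k$, which has codimension at most $n$. It therefore has at most $n$ positive eigenvalues, proving Result 4. ∎

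## VII. Derivation of the four NV signatures

We assume an axially symmetric objective and a flat diamond surface, with the pupil divided before any spatial filtering. At pupil coordinates $(\rho,\varphi)$, a dipole $w$ produces radial and azimuthal fields

$$E_\rho=f_1(w_x\cos\varphi+w_y\sin\varphi)-f_3w_z,\qquad E_\varphi=f_2(-w_x\sin\varphi+w_y\cos\varphi).$$

Up to a common factor, $f_1=t_p\cos\vartheta$, $f_2=t_s$ and $f_3=t_p\sin\vartheta$. Here $\vartheta(\rho)$ is the ray angle inside the diamond, and $t_p,t_s$ are the Fresnel transmission coefficients. All three functions are positive for transmitted rays with $\rho>0$. The emitter position enters only through a common phase.

The $x$-polarized field is

$$E_x=(f_1\cos^2\varphi+f_2\sin^2\varphi)\,w_x+(f_1-f_2)\sin\varphi\cos\varphi\,w_y-f_3\cos\varphi\,w_z.$$

As in Ref. [3], an NV center with axis $u$ radiates as an equal incoherent mixture of two dipoles perpendicular to $u$. We therefore replace $ww^T$ by $T=\mathbb 1-uu^T$.

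On integrating $E_x^2$ over either half-pupil $\pm\cos\varphi>0$, the terms odd in $\varphi$ vanish. The result is

$$J_1T_{xx}+J_2T_{yy}+J_3T_{zz}\mp2J_4T_{xz}. \tag{S5}$$

Here $J_1,J_2,J_3$ are the half-pupil integrals of the squared coefficients of $w_x,w_y,w_z$. Carrying out the angular integrals gives

$$J_1-J_2=\frac\pi4\int(f_1+f_2)^2\rho\,d\rho>0,\qquad J_4=\frac23\int(2f_1+f_2)f_3\,\rho\,d\rho>0. \tag{S6}$$

The two $y$ channels follow by exchanging $x$ and $y$.

For $u=(\pm\sqrt{2/3},0,\sqrt{1/3})$, the nonzero entries of $T$ are $T_{xx}=1/3$, $T_{yy}=1$, $T_{zz}=2/3$ and $T_{xz}=T_{zx}=\mp\sqrt2/3$. Substitution gives the first two rows of Eq. (8), with

$$U=\frac{J_1+3J_2+2J_3}{3},\qquad V=\frac{3J_1+J_2+2J_3}{3},\qquad W=\frac{2\sqrt2}{3}J_4.$$

The other two rows follow by symmetry. Equation (S6) gives $V>U$ and $W>0$, so the four signatures are linearly independent at any nonzero numerical aperture. ∎
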